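\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WHA}{\textsc{Weighted House Allocation}}

\title{House Allocation with Entitlements and Money:\\ The Complexity of Weighted Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When every agent receives one house and all agents have equal entitlements, envy can always be eliminated with money. Dai, Chen, Wu, Xu, and Zhang (2024) showed that this fails for unequal entitlements. They treated several special cases, but the complexity of deciding whether a weighted envy-free outcome with subsidies exists remained unresolved. We prove that this problem is strongly NP-complete. Hardness holds with as many houses as agents and with only two entitlements, whose ratio may be any fixed rational number other than one. In particular, weighted envy-free rent division is NP-complete, although the corresponding problem without money is solvable in polynomial time.

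We also identify where the difficulty comes from. If agents with larger entitlements never value a house more, a solution always exists and is found by solving one assignment problem. If they always value it more, one assignment problem decides existence when all houses are allocated. With spare houses, this second case is solved by a pseudo-polynomial auction and is at least as hard as mean-payoff games. Finally, if every house has a copy for each agent, the problem for arbitrary valuations is polynomial-time equivalent to mean-payoff games.
\end{abstract}

\section{Introduction}

Assigning one indivisible object to each agent is a basic problem of market design. The objects, traditionally called \emph{houses}, may be rooms, offices, or positions. An outcome is \emph{envy-free} if nobody prefers the object and payment of another agent to her own. Without money such an outcome need not exist, but its existence can be decided efficiently~\cite{GSV}. With money it always exists: a maximum-value assignment and its dual prices provide one~\cite{SS}, and the prices can be reached by an ascending auction~\cite{DGS}. Existence persists for utilities that are nonlinear in money~\cite{ADG,Su}.

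Agents often have unequal \emph{entitlements}, or weights. Examples include heirs with different shares of an estate, partners with different stakes in a firm, and households of different sizes. \emph{Weighted envy-freeness} compares what agents receive per unit of entitlement~\cite{CISZ}. This changes the market in an essential way. The attractiveness of a house to an observer is now divided by the weight of its \emph{owner}, so it depends on the allocation being sought. Assignment duality no longer applies.

Dai, Chen, Wu, Xu, and Zhang~\cite{DCWXZ} introduced weighted envy-freeness in house allocation. They gave a polynomial-time algorithm for the problem without money. With subsidies, they showed that a solution may still fail to exist, and they analyzed restricted classes such as identical valuations and two types of agents. The general case was left unresolved, and we know of no later resolution.

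\begin{problem}[\WHA]\label{prob:main}
Given the values and the entitlements, is there an allocation of one house to each agent that can be made weighted envy-free by subsidies?
\end{problem}

This paper determines the complexity of Problem~\ref{prob:main}.

\subsection{Our Contributions}

Let $n$ be the number of agents and $m\ge n$ the number of houses. Table~\ref{tab:summary} summarizes the results.

\textbf{(1) NP-Completeness.}
For every fixed rational $w>1$, the problem is strongly NP-complete when $m=n$ and all entitlements lie in $\{1,w\}$ (Theorem~\ref{thm:np}). Thus an arbitrarily small inequality between entitlements turns a problem that always has a solution into an intractable one. The reduction uses the fact that handing a house over and handing it back are evaluated at different rates. This lets us prescribe independent gains for inserting an edge into a matching and for deleting it.

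\textbf{(2) Reduction to Assignment in Ordered Markets.}
We call a market \emph{opposed} if agents with larger entitlements never value a house more, and \emph{aligned} if they always value it more. In both cases we transform the values of each house by an increasing function, convex in the first case and concave in the second. In an opposed market, an optimal assignment for the transformed values is always a solution (Theorem~\ref{thm:opposed}). In an aligned market with $m=n$, it is a solution whenever one exists (Theorem~\ref{thm:aligned}).

\textbf{(3) An Auction for Aligned Markets.}
For aligned markets with spare houses, an auction that repeatedly adjusts a minimal deficient set of agents decides the problem in pseudo-polynomial time (Theorem~\ref{thm:auction}).

\textbf{(4) Connection to Mean-Payoff Games.}
Aligned markets with spare houses are at least as hard as mean-payoff games. If every house is available in $n$ copies, the problem for arbitrary valuations is equivalent to these games (Theorem~\ref{thm:mpg}).

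\begin{table}[t]
\centering\small
\caption{Existence of weighted envy-free house allocations.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
\textbf{Market} & \textbf{Money} & \textbf{Result} & \textbf{Reference}\\
\midrule
Equal entitlements & Yes & Always exists; polynomial & \cite{SS}\\
General & No & Polynomial & \cite{DCWXZ}\\
\midrule
Two entitlements, $m=n$ & Yes & Strongly NP-complete & Theorem~\ref{thm:np}\\
Fixed number of agent types & Yes & Polynomial & Proposition~\ref{prop:types}\\
Opposed & Yes & Always exists; polynomial & Theorem~\ref{thm:opposed}\\
Aligned, $m=n$ & Yes & Polynomial & Theorem~\ref{thm:aligned}\\
Aligned & Yes & Pseudo-polynomial; mean-payoff hard & Theorems~\ref{thm:auction}, \ref{thm:mpg}\\
$n$ copies of each house & Yes & Equivalent to mean-payoff games & Theorem~\ref{thm:mpg}\\
\bottomrule
\end{tabular}
\end{table}

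\subsection{Comparison with Related Literature}

The closest work is that of Dai et al.~\cite{DCWXZ}. Besides resolving the general case, we enlarge two of the classes they treat. Identical valuations are opposed, and Proposition~\ref{prop:types} covers every fixed number of agent types.

Klein Elmalem et al.~\cite{KE} study weighted envy-freeness with subsidies when an agent may receive any number of goods. In that model existence is immediate, because all goods can be given to the agent who values them most, and the question is how much subsidy is needed. Their test for whether a \emph{given} allocation can be made weighted envy-free extends that of Halpern and Shah~\cite{HS}, and we use it in Lemma~\ref{lem:char}. Minimizing subsidies was already known to be NP-hard in the multi-item model~\cite{HS}. Our hardness result concerns feasibility and places no limit on the amount of money.

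\subsection{Other Related Work}

With equal entitlements and additive valuations, a subsidy of one item's maximum absolute value per agent eliminates envy, both for goods~\cite{BDNSV} and for mixtures of goods and chores~\cite{LMS}. For unequal entitlements, tight subsidy bounds are known for weighted proportionality~\cite{GSW}. Our auction adapts the minimal over-demanded set argument of Demange, Gale, and Sotomayor~\cite{DGS}. Minimal violators of Hall's condition also drive the algorithm of Gan, Suksompong, and Voudouris~\cite{GSV}. The transformations in Section~\ref{sec:ordered} are one-dimensional instances of the correspondence between cyclic monotonicity and convex potentials~\cite{Rock}.

\subsubsection*{Organization of the Paper}
Section~\ref{sec:prelim} introduces the model and its description by utility vectors. Section~\ref{sec:np} proves NP-completeness. Section~\ref{sec:ordered} treats opposed and aligned markets, and Section~\ref{sec:auction} presents the auction. Section~\ref{sec:mpg} gives the reductions involving mean-payoff games. Section~\ref{sec:conclusion} lists the remaining questions.

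\section{Preliminaries}\label{sec:prelim}

\subsection{Our Model}

A market consists of a set $N$ of $n$ agents and a set $H$ of $m\ge n$ houses. Agent $i$ has a rational entitlement $w_i>0$ and a rational value $v_i(h)\ge0$ for each house $h$. An \emph{allocation} is an injective map $\sigma\colon N\to H$. We write $\sigma_i$ for the house of agent $i$.

\begin{definition}
An allocation $\sigma$ is \emph{weighted envy-freeable}, or simply \emph{freeable}, if there are subsidies $s\in\R_{\ge0}^N$ such that
\begin{equation}\label{eq:wef}
\frac{v_i(\sigma_i)+s_i}{w_i}\ \ge\ \frac{v_i(\sigma_j)+s_j}{w_j}\qquad(i,j\in N).
\end{equation}
\end{definition}

Problem~\ref{prob:main} asks whether a freeable allocation exists.

\begin{remark}[Rent division]\label{rem:rent}
Replacing every $s_i$ by $s_i+\lambda w_i$ preserves \eqref{eq:wef} for any real $\lambda$. Hence the sign constraint on $s$ does not affect freeability. We may equally require $\sum_i s_i$ to be the negative of a prescribed rent, with payments of either sign. For $m=n$, Problem~\ref{prob:main} is therefore the existence problem for weighted envy-free rent division.
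\end{remark}

\subsection{Gains and Eligibility}

The \emph{gain} of handing house $h$ from agent $j$ to agent $i$ is
\[
\gamma_h(j,i)\coloneqq\frac{v_i(h)-v_j(h)}{w_j}.
\]
Given an allocation $\sigma$, consider the complete digraph on $N$ in which the arc $(j,i)$ has gain $\gamma_{\sigma_j}(j,i)$. The gain of a path or cycle is the sum of the gains of its arcs. A \emph{positive cycle} of $\sigma$ is a directed cycle with positive gain.

For a vector $u\in\R^N$, agent $j$ is \emph{eligible} for house $h$ at $u$ if
\begin{equation}\label{eq:elig}
u_i-u_j\ \ge\ \gamma_h(j,i)\qquad\text{for all }i\in N.
\end{equation}
The eligible pairs form a bipartite graph $G(u)$ between $N$ and $H$. We say that $u$ \emph{supports} $\sigma$ if every agent $j$ is eligible for $\sigma_j$ at $u$. The following lemma is the characterization of~\cite{HS,KE} in this notation. We include its short proof.

\begin{lemma}\label{lem:char}
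For an allocation $\sigma$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\sigma$ is freeable;
\item[\rm(b)] some $u\in\R^N$ supports $\sigma$;
\item[\rm(c)] $\sigma$ has no positive cycle.
\end{itemize}
If all gains are integers of absolute value at most $\Delta$, then $u$ in {\rm(b)} can be chosen integral with $-(n-1)\Delta\le u_i\le0$ for all $i$.
\end{lemma}

\begin{proof}
Substitute $u_i=(v_i(\sigma_i)+s_i)/w_i$. The right-hand side of \eqref{eq:wef} becomes $u_j+\gamma_{\sigma_j}(j,i)$. Together with Remark~\ref{rem:rent}, this proves the equivalence of (a) and (b). Summing \eqref{eq:elig} around a cycle shows that (b) implies (c).

Assume (c), and let $-u_j$ be the maximum gain of a walk starting at $j$, the trivial walk included. The maximum is attained by a path, which gives the stated bounds and integrality. Prepending the arc $(j,i)$ to an optimal walk from $i$ gives $-u_j\ge\gamma_{\sigma_j}(j,i)-u_i$, which is \eqref{eq:elig}.
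\end{proof}

Condition (c) can be tested in polynomial time, so the problem belongs to NP. The proof also computes subsidies for a freeable allocation. Adding one constant to all values leaves the gains unchanged, so we may use negative values in our constructions.

The following identity measures the departure from the unweighted problem:
\begin{equation}\label{eq:round}
\gamma_h(j,i)+\gamma_h(i,j)=\bigl(v_i(h)-v_j(h)\bigr)\Bigl(\frac1{w_j}-\frac1{w_i}\Bigr).
\end{equation}

\begin{example}\label{ex:none}
Let $w_1=1$ and $w_2=2$. There are two houses, each worth $1$ to agent~1 and $2$ to agent~2. In either allocation, the cycle on the two agents has gain $1-\tfrac12>0$. Hence no allocation is freeable.
\end{example}

Two agents have the same \emph{type} if they have the same entitlement and the same values. The description by utility vectors gives an algorithm when there are few types.

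\begin{proposition}\label{prop:types}
With $k$ types of agents, \WHA{} can be solved in time $(k^2m)^{k-1}$ times a polynomial in the input size.
\end{proposition}

\begin{proof}
Let $\sigma$ be freeable. All gains between agents of the same type vanish, so every supporting vector is constant on each type. Regard such vectors as points of $\R^k$ and normalize the first coordinate to zero. By \eqref{eq:elig} they form a nonempty bounded polyhedron. A vertex of this polyhedron is determined by $k-1$ independent equations $u_i-u_j=\gamma_h(j,i)$. Each equation is specified by two types and a house. We enumerate these systems and, for each resulting $u$, test whether $G(u)$ has a matching covering $N$.
\end{proof}

\section{NP-Completeness}\label{sec:np}

\begin{theorem}\label{thm:np}
For every fixed rational $w>1$, \WHA{} is strongly NP-complete, even when $m=n$ and every entitlement is $1$ or $w$.
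\end{theorem}

The proof has two steps. We first show that a matching problem with independent insertion and deletion gains is NP-hard. We then realize arbitrary gains of this kind with two entitlements.

\subsection{Matchings with Insertion and Deletion Gains}

Let $G=(X,Y;E)$ be a bipartite graph that has a perfect matching. Each edge $e$ has an integer \emph{insertion gain} $\alpha_e$ and an integer \emph{deletion gain} $\beta_e$. For a perfect matching $M$, the gain of an $M$-alternating cycle $C$ is
\begin{equation}\label{eq:altgain}
\sum_{e\in C\setminus M}\alpha_e+\sum_{e\in C\cap M}\beta_e .
\end{equation}
We call $M$ \emph{settled} if no alternating cycle has positive gain. When $\beta=-\alpha$, the settled matchings are exactly the perfect matchings of maximum weight.

\begin{lemma}\label{lem:settled}
Deciding whether a settled perfect matching exists is NP-hard, even when all gains are bounded in absolute value by a polynomial in the size of $G$.
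\end{lemma}

\begin{proof}
Take a 3-CNF formula with $c$ clauses, each having three literal occurrences. We assume that every variable occurs.

For a variable with $r$ occurrences, create a cycle of length $6r$. Call its edges \emph{variable edges}, and identify its two perfect matchings with the two truth values. Split the cycle into $r$ blocks of six consecutive edges, one block for each occurrence. Exactly one of the first two edges of a block belongs to the matching under which the corresponding literal is false. Call this edge the \emph{port} of the occurrence. Distinct ports share no vertex, and no variable edge joins two distinct ports.

Put the vertices of each cycle alternately into $X$ and $Y$. For a clause with ports $x_1y_1$, $x_2y_2$, $x_3y_3$, where $x_l\in X$ and $y_l\in Y$, add the \emph{clause edges} $y_1x_2$, $y_2x_3$, $y_3x_1$. The ports and clause edges form vertex-disjoint hexagons, one for each clause. Set
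\[
(\alpha_e,\beta_e)\coloneqq
\begin{cases}
(-3c,\ 0)&\text{if $e$ is a variable edge},\\
(1,\ 3c|X|+1)&\text{if $e$ is a clause edge}.
\end{cases}
\]
The perfect matchings without clause edges correspond to the truth assignments. Fix one such matching $M_0$.

Suppose first that a perfect matching $M$ contains a clause edge. This edge lies on an alternating cycle contained in $M\mathbin{\triangle}M_0$. The cycle has at most $|X|$ edges outside $M$, all of them variable edges. Since deletion gains are nonnegative, its gain is at least $3c|X|+1-3c|X|>0$. Thus $M$ is not settled.

Suppose next that $M$ corresponds to a truth assignment, and let $C$ be an alternating cycle. The edges of $C\cap M$ contribute zero, and the clause edges contribute at most $3c$. Hence the gain of $C$ is nonpositive if $C\setminus M$ contains a variable edge. Otherwise every vertex of $C$ is incident with a clause edge and is therefore an end of a port. A variable edge joining two such vertices is a port. It follows that $C$ is the hexagon of a clause whose three ports lie in $M$, that is, of an unsatisfied clause. Conversely, the hexagon of an unsatisfied clause is alternating and has gain $3$.

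Therefore the settled perfect matchings correspond exactly to the satisfying assignments.
\end{proof}

\subsection{Realizing the Gains in a Market}

Fix $w>1$ and an instance $(G,\alpha,\beta)$. Replace every edge $e=xy$, with $x\in X$ and $y\in Y$, by a path $x,h_e,a_e,y$. Let $G'$ be the resulting graph. The agents are the vertices $x\in X$, with entitlement $1$, and the vertices $a_e$, with entitlement $w$. The houses are the vertices $y\in Y$ and the vertices $h_e$. Thus $m=n=|X|+|E|$.

For each edge $e$, define
\[
\delta_e\coloneqq-\frac{w(\alpha_e+\beta_e)}{w-1},\qquad \varepsilon_e\coloneqq w\alpha_e-\delta_e .
\]
These numbers satisfy
\begin{equation}\label{eq:solve}
\frac{\delta_e+\varepsilon_e}{w}=\alpha_e,\qquad -\delta_e-\frac{\varepsilon_e}{w}=\beta_e .
\end{equation}
Call an agent--house pair \emph{listed} if it is an edge of $G'$. For $e=xy$, the three listed values are
\[
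v_x(h_e)\coloneqq\delta_e,\qquad v_{a_e}(h_e)\coloneqq0,\qquad v_{a_e}(y)\coloneqq\varepsilon_e .
\]
Let $R$ be the largest absolute value of a listed value. Every unlisted pair has value $-R-w(2nR+1)$. Since the entitlements lie between $1$ and $w$, we have
\begin{equation}\label{eq:three}
\begin{aligned}
|\gamma_h(j,i)|&\le 2R &&\text{if $(j,h)$ and $(i,h)$ are both listed},\\
\gamma_h(j,i)&\le-(2nR+1) &&\text{if $(j,h)$ is listed and $(i,h)$ is not},\\
\gamma_h(j,i)&\ge 2nR+1 &&\text{if $(i,h)$ is listed and $(j,h)$ is not}.
\end{aligned}
\end{equation}

A perfect matching $M$ of $G$ defines an allocation $\sigma^M$. For $e=xy\in M$, agent $x$ receives $h_e$ and agent $a_e$ receives $y$. For $e\notin M$, agent $a_e$ receives $h_e$. Every perfect matching of $G'$ arises in this way. Hence the allocations $\sigma^M$ are exactly those using only listed pairs.

\begin{lemma}\label{lem:listed}
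A freeable allocation uses only listed pairs.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ uses an unlisted pair, and fix a perfect matching $M_0$ of $G$. For each house whose owners under $\sigma$ and $\sigma^{M_0}$ differ, draw an arc from the first owner to the second. As $m=n$, these arcs form disjoint directed cycles. By \eqref{eq:three}, every arc has gain at least $-2R$, and some arc has gain at least $2nR+1$. The cycle containing that arc is positive.
\end{proof}

\begin{lemma}\label{lem:same}
The allocation $\sigma^M$ is freeable if and only if $M$ is settled.
\end{lemma}

\begin{proof}
By \eqref{eq:three}, a cycle of $\sigma^M$ that hands a house to an agent not listed for it has negative gain. The other cycles are the alternating cycles of the corresponding matching in $G'$. These are the subdivisions of the $M$-alternating cycles of $G$.

Consider such a cycle $C$ in $G$. For $e=xy\in C\setminus M$, house $h_e$ passes from $a_e$ to $x$, with gain $\delta_e/w$. For $e=xy\in C\cap M$, it passes from $x$ to $a_e$, with gain $-\delta_e$. Each $y\in Y$ on $C$ is incident with one edge $e\in C\setminus M$ and one edge $e'\in C\cap M$. It passes from $a_{e'}$ to $a_e$, with gain $(\varepsilon_e-\varepsilon_{e'})/w$. By \eqref{eq:solve}, the total gain is \eqref{eq:altgain}. The claim follows from Lemma~\ref{lem:char}.
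\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Membership in NP follows from Lemma~\ref{lem:char}. By Lemmas~\ref{lem:listed} and~\ref{lem:same}, the market has a freeable allocation if and only if $G$ has a settled perfect matching. Lemma~\ref{lem:settled} gives NP-hardness.

Since $w$ is fixed, multiplying all values by a fixed positive integer makes them integral. Adding a common integer then makes them nonnegative. Neither operation changes the sign of the gain of a cycle. The resulting values are polynomially bounded, so the problem is strongly NP-complete.
\end{proof}

\section{Ordered Markets and Assignment Problems}\label{sec:ordered}

In the reduction, $\alpha_e+\beta_e$ is negative on variable edges and positive on clause edges. Thus it uses both signs of the quantity \eqref{eq:round}. We now consider markets in which only one sign occurs.

\begin{definition}
A market is \emph{opposed} if $w_i>w_j$ implies $v_i(h)\le v_j(h)$ for every house $h$. It is \emph{aligned} if $w_i>w_j$ implies $v_i(h)>v_j(h)$ for every house $h$.
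\end{definition}

Neither condition restricts comparisons between agents of equal entitlement, and agents may rank the houses differently. Markets with equal entitlements belong to both classes. Example~\ref{ex:none} is aligned.

\begin{theorem}\label{thm:opposed}
Every opposed market has a freeable allocation, and one can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:aligned}
In an aligned market with $m=n$, one can find a freeable allocation or determine that none exists in polynomial time.
\end{theorem}

Both algorithms compute an allocation maximizing $\Phi(\sigma)\coloneqq\sum_{i\in N}\varphi_i(\sigma_i)$, where the transformed values $\varphi$ are given by the next lemma.

\begin{lemma}\label{lem:potential}
Numbers $\varphi_i(h)$ with the following properties can be computed in polynomial time.
\begin{itemize}
\item[\rm(i)] In an opposed market, $\gamma_h(j,i)\le\varphi_i(h)-\varphi_j(h)$ for all $i,j,h$.
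\item[\rm(ii)] In an aligned market, $\gamma_h(j,i)\ge\varphi_i(h)-\varphi_j(h)$ for all $i,j,h$, and the inequality is strict if $w_i\ne w_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $h$, and let $z_1<\dots<z_r$ be the distinct values of this house. We choose a continuous function $F$ with $F(z_1)=0$ and slope $\lambda_k$ on $[z_k,z_{k+1}]$, and put $\varphi_i(h)\coloneqq F(v_i(h))$. Consider an agent $j$ with $v_j(h)=z_l$.

(i) Let $\lambda_k\coloneqq\max\{1/w_a\mid v_a(h)\le z_k\}$. For $k\ge l$, we have $\lambda_k\ge1/w_j$. Every agent who values $h$ less than $j$ does has entitlement at least $w_j$, so $\lambda_k\le1/w_j$ for $k<l$. Integrating the slopes gives $F(z)-F(z_l)\ge(z-z_l)/w_j$ for all $z\in[z_1,z_r]$.

(ii) Agents with value $z_k$ have a common entitlement $\omega_k$, and $\omega_1\le\dots\le\omega_r$. Let $\lambda_k\coloneqq(1/\omega_k+1/\omega_{k+1})/2$. Then $\lambda_k\le1/w_j$ for $k\ge l$ and $\lambda_k\ge1/w_j$ for $k<l$. Hence $F(z)-F(z_l)\le(z-z_l)/w_j$. If $w_i\ne w_j$, the last interval traversed from $v_j(h)$ to $v_i(h)$ has slope different from $1/w_j$. The inequality is then strict at $z=v_i(h)$.
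\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opposed}]
Let $\sigma$ maximize $\Phi$. Handing houses around a cycle yields another allocation $\sigma'$. By Lemma~\ref{lem:potential}(i), the gain of the cycle is at most $\Phi(\sigma')-\Phi(\sigma)\le0$. Hence $\sigma$ is freeable by Lemma~\ref{lem:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
Compute any maximizer $\tau$ of $\Phi$ and test whether it is freeable. It suffices to show that a vector $u$ supporting some allocation $\sigma$ also supports $\tau$.

Let $j(h)$ and $i(h)$ be the owners of $h$ under $\sigma$ and $\tau$, respectively. By \eqref{eq:elig} and Lemma~\ref{lem:potential}(ii),
\[
u_{i(h)}-u_{j(h)}\ \ge\ \gamma_h(j(h),i(h))\ \ge\ \varphi_{i(h)}(h)-\varphi_{j(h)}(h).
\]
Sum over all houses. Since $m=n$, the left-hand sides sum to zero. The right-hand sides sum to $\Phi(\tau)-\Phi(\sigma)\ge0$. Therefore every inequality is an equality.

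Fix $h$ and write $i=i(h)$ and $j=j(h)$. We have $u_i-u_j=\gamma_h(j,i)$, and $w_i=w_j$ by the strictness in Lemma~\ref{lem:potential}(ii). For every agent $a$,
\[
u_a-u_i\ \ge\ \gamma_h(j,a)-\gamma_h(j,i)=\frac{v_a(h)-v_i(h)}{w_j}=\gamma_h(i,a).
\]
Thus $i$ is eligible for $h$ at $u$.
\end{proof}

\section{An Auction for Aligned Markets with Spare Houses}\label{sec:auction}

When $m>n$, two allocations may use different houses, and the last proof does not apply. Instead, we search directly for a supporting vector.

Multiply all values by a common denominator of the gains, so that the gains become integers. Let $\Delta$ be their largest absolute value after this scaling. For $S\subseteq N$, let $\chi_S$ be its characteristic vector, and let $E_u(S)$ be its set of neighbors in $G(u)$. We call $S$ \emph{deficient} if $|E_u(S)|<|S|$. Algorithm~\ref{alg:auction} lowers the utilities of a minimal deficient set, which makes its members eligible for weakly more houses.

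\begin{algorithm}[h]
\caption{\textsc{Auction for Aligned Markets}}\label{alg:auction}
\begin{algorithmic}[1]
\STATE Set $u\coloneqq\mathbf 0$.
\STATE If $G(u)$ has a matching covering $N$, output this allocation and $u$, and stop.
\STATE Find an inclusion-wise minimal deficient set $S$, and set $u\coloneqq u-\chi_S$.
\STATE If $u_i<-(n-1)\Delta$ for some $i$, report that no freeable allocation exists and stop. Otherwise go to Line~2.
\end{algorithmic}
\end{algorithm}

The set in Line~3 exists by Hall's theorem. To find it, start with $N$ and delete agents as long as the remaining agents cannot all be matched.

\begin{theorem}\label{thm:auction}
In an aligned market, Algorithm~\ref{alg:auction} solves \WHA{} in at most $n(n-1)\Delta+1$ iterations, each taking polynomial time. If a freeable allocation exists, the output $u$ is the componentwise greatest nonpositive vector that supports some allocation.
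\end{theorem}

The main step is to show that the auction never passes below a supporting vector.

\begin{lemma}\label{lem:invariant}
In an aligned market, let $u^*$ support an allocation $\sigma^*$, and let $u\ge u^*$. If $S$ is a minimal deficient set at $u$, then $u_i>u_i^*$ for every $i\in S$.
\end{lemma}

\begin{proof}
Let $T\coloneqq\{i\in S\mid u_i=u_i^*\}$, and suppose that $T\ne\emptyset$. Fix $i\in T$ and put $h=\sigma^*_i$. For every agent $a$, we have $u_a-u_i\ge u^*_a-u^*_i$. Hence $i$ is eligible for $h$ at $u$, and $h\in E_u(S)$.

Suppose that an agent $j$ is eligible for $h$ at $u$. Add the inequalities $u_i-u_j\ge\gamma_h(j,i)$ and $u^*_j-u^*_i\ge\gamma_h(i,j)$. The quantity \eqref{eq:round} is nonnegative in an aligned market, so we obtain $u^*_j\ge u_j$. In particular, $j\notin S\setminus T$.

Thus the $|T|$ houses $\sigma_i^*$ with $i\in T$ lie in $E_u(S)\setminus E_u(S\setminus T)$. It follows that
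\[
|E_u(S\setminus T)|\le|E_u(S)|-|T|<|S\setminus T|,
\]
contrary to the minimality of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Each execution of Line~3 decreases $\sum_i u_i$ by at least one, which gives the bound on the iterations. An allocation output in Line~2 is freeable by Lemma~\ref{lem:char}.

Let $u^*\le\mathbf 0$ be an integral vector supporting some allocation. By Lemma~\ref{lem:invariant} and integrality, $u\ge u^*$ holds throughout. If a freeable allocation exists, Lemma~\ref{lem:char} provides such a vector with all entries at least $-(n-1)\Delta$. The algorithm therefore cannot stop in Line~4.

Finally, the gains are integral, so rounding a supporting vector up componentwise preserves \eqref{eq:elig}. Hence the output dominates every nonpositive real supporting vector as well.
\end{proof}

\section{Mean-Payoff Games}\label{sec:mpg}

In a mean-payoff game, two players move a token along the arcs of a finite digraph with integer arc weights. The decision problem asks whether the maximizing player can guarantee a nonnegative long-run average weight from a given vertex. All numbers in this section are encoded in binary. We call a market \emph{plentiful} if its houses are partitioned into classes of size at least $n$ such that each agent values the houses of a class equally.

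\begin{theorem}\label{thm:mpg}
The following hold.
\begin{itemize}
\item[\rm(i)] Mean-payoff games reduce in polynomial time to \WHA{} in aligned markets with entitlements $1$ and $2$.
\item[\rm(ii)] \WHA{} in plentiful markets is polynomial-time equivalent to mean-payoff games.
\end{itemize}
\end{theorem}

\subsection{Systems of Max-Atoms}

A \emph{max-atom} is an inequality $x_l\le\max_{j\in J}(x_j+c_j)$, where $J$ is a nonempty finite set and the $c_j$ are integers. We use mean-payoff games only through the following known result.

\begin{fact}[\cite{MSS,BNR,AM}; see also \cite{AGG}]\label{fact:atoms}
Deciding whether a finite system of max-atoms has a real solution is polynomial-time equivalent to the decision problem for mean-payoff games.
\end{fact}

We first put such a system into matrix form.

\begin{lemma}\label{lem:matrix}
Given a system of max-atoms in $p$ variables, one can construct in polynomial time integer matrices $A,B\in\Z^{q\times p}$ such that the system is solvable if and only if there are $x\in\R^p$ and $y\in\R^q$ with
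\begin{equation}\label{eq:trop}
\max_j\,(A_{ij}+x_j)\ \le\ y_i\ \le\ \max_j\,(B_{ij}+x_j)\qquad(i=1,\dots,q).
\end{equation}
If all entries have absolute value at most $C$ and \eqref{eq:trop} is solvable, then it has a solution with $|y_i|\le C$ and $|x_j|\le2C$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $C_0$ bound the absolute values of the constants, and put $D\coloneqq pC_0$. If the system is solvable, fix a maximizing index in each atom. This gives a feasible system of difference constraints, and shortest-path distances provide a solution whose coordinates differ by at most $D$. We may therefore add all atoms $x_l\le x_j+D$.

Put $L\coloneqq D+C_0+1$. For the $i$-th atom $x_l\le\max_{j\in J}(x_j+c_j)$ of the enlarged system, set $A_{il}=0$ and $B_{ij}=c_j$ for $j\in J$. Set all other entries to $-L$. If the coordinates of $x$ differ by at most $D$, the entries $-L$ never attain a maximum in \eqref{eq:trop}. For such $x$, a suitable $y$ exists exactly when the atoms hold.

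Moreover, every solution of \eqref{eq:trop} has this property. Indeed, let $x_l$ be its largest $x$-coordinate. The row of the atom $x_l\le x_j+D$ gives $x_l\le\max(x_j+D,\,x_l-L)$, and hence $x_l\le x_j+D$. This proves the equivalence.

For the last statement, translate a solution $(x^0,y^0)$ so that $\max_jx^0_j=0$. Put
\[
y_i\coloneqq\max_j\,(A_{ij}+x^0_j),\qquad x_j\coloneqq\min_i\,(y_i-A_{ij}).
\]
The bounds and the left inequalities of \eqref{eq:trop} hold by construction. The right inequalities hold because $y\le y^0$ and $x\ge x^0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mpg}}

\begin{proof}[Proof of {\rm(i)}]
Take $A$, $B$, and $C\ge1$ as in Lemma~\ref{lem:matrix}, and put $K\coloneqq9C$. Create agents $a_1,\dots,a_p$ with entitlement $1$ and agents $b_1,\dots,b_q$ with entitlement $2$. Create a house $g_j$ for each $j$ and a house $h_{ij}$ for each pair $(i,j)$. There are $p+pq\ge p+q$ houses, with the following values:
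\[
\begin{array}{c|cccc}
 & a_j & a_{j'}\ (j'\ne j) & b_i & b_{i'}\ (i'\ne i)\\ \hline
g_j & 0 & -6C & K+A_{ij} & K+A_{i'j}\\
h_{ij} & -2K-2B_{ij} & -2K-6C & 0 & -6C
\end{array}
\]
Each house is worth strictly more to every $b$-agent than to every $a$-agent, so the market is aligned. Write utility vectors as $u_{a_j}=x_j$ and $u_{b_i}=K+y_i$.

Suppose that \eqref{eq:trop} is solvable, and take the bounded solution of Lemma~\ref{lem:matrix}. Give $g_j$ to $a_j$. Her eligibility requires $y_i-x_j\ge A_{ij}$ for all $i$ and $x_{j'}-x_j\ge-6C$ for $j'\neq j$. Both conditions hold. For each $i$, choose $j$ with $y_i\le B_{ij}+x_j$, and give $h_{ij}$ to $b_i$. Her eligibility requires
\[
x_j-y_i\ge-B_{ij},\qquad x_{j'}-y_i\ge-3C\quad(j'\ne j),\qquad y_{i'}-y_i\ge-3C\quad(i'\ne i).
\]
These conditions also hold. The houses given out are distinct, so we obtain a freeable allocation.

Conversely, let $u$ support an allocation. Consider the gain of handing the house of $a_j$ to any $b_i$. There are three cases:
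\begin{itemize}
\item for $g_j$, the gain is $K+A_{ij}$;
\item for $g_{j'}$ with $j'\ne j$, it is at least $K+5C$;
\item for any $h$-house, it is at least $2K-8C=K+C$.
\end{itemize}
In every case the gain is at least $K+A_{ij}$. Thus \eqref{eq:elig} gives $y_i\ge A_{ij}+x_j$.

Now consider the house of $b_i$. Let $j$ be its column index, so that the house is $g_j$ or $h_{i'j}$ for some $i'$. The gain of handing it to $a_j$ is as follows:
\begin{itemize}
\item for $h_{ij}$, the gain is $-K-B_{ij}$;
\item for $h_{i'j}$ with $i'\ne i$, it is at least $-K+2C$;
\item for $g_j$, it is at least $-5C=-K+4C$.
\end{itemize}
In every case the gain is at least $-K-B_{ij}$. Thus \eqref{eq:elig} gives $y_i\le B_{ij}+x_j$. Hence $(x,y)$ solves \eqref{eq:trop}, and Fact~\ref{fact:atoms} completes the reduction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The converse direction above did not use that different agents receive different houses. The reduction therefore remains valid after replacing each house by $n$ copies. This proves hardness for plentiful markets.

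In a plentiful market, $G(u)$ has a matching covering $N$ if and only if every agent is eligible for some house. This holds if and only if $u$ extends to a solution of
\[
u_j\le\max_{h\in H}z_{jh},\qquad z_{jh}\le u_i-\gamma_h(j,i)\qquad(i,j\in N,\ h\in H).
\]
After clearing denominators, this is a system of max-atoms of polynomial size. Lemma~\ref{lem:char} and Fact~\ref{fact:atoms} give the reverse reduction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Deciding whether subsidies can make some house allocation weighted envy-free is strongly NP-complete, already for rent division with two nearly equal entitlements. The positive results show that the sign of \eqref{eq:round} and the supply of houses both affect the complexity.

Our bounds for aligned markets with spare houses do not match. We prove hardness for mean-payoff games and give a pseudo-polynomial algorithm, but we do not know whether this class reduces to mean-payoff games. It is also open whether the general problem remains NP-hard when all values come from a fixed finite set.

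\end{document}
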